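\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fc}{\mathscr F}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Span}{\mathrm{span}}
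\newcommand{\hO}{\widehat\Omega}
\newcommand{\hmu}{\hat\mu}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Oseledec decompositions and algebraic hulls for laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a cocycle of arbitrary rank on a Riemannian lamination with an
ergodic harmonic probability measure. Nguy\^en's multiplicative ergodic theorem
asserts that its Oseledec decomposition is independent of the Brownian path and
holonomy invariant. We show that this fails already on a closed surface, and we
determine how the decomposition depends on the path. Let $G$ be the algebraic
hull of the cocycle and $\Lambda$ its Lyapunov element. We prove that the hull
along two-sided paths is exactly the centralizer of $\Lambda$ in $G$, and that
the hulls along forward and backward paths are the stabilizers of the two flags
of $\Lambda$. As consequences, $\Lambda$ is regular in every semisimple quotient,
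the decomposition is holonomy invariant if and only if $\Lambda$ is central, and
the extremal harmonic measures on the projective bundle correspond to the compact
orbits of the backward hull. No assumption is made on $G$ or on the geometry of
the leaves, and the results extend to all ergodic stationary Markov chains. The
proof combines Ledrappier's invariance principle with an incidence relation
between subspaces which depend on the past and on the future.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the multiplicative ergodic theorem for a single map. Let $T$
be an invertible ergodic transformation of a standard probability space
$(\hO,\hmu)$ and let $V:=\R^d$. A measurable map $A:\hO\to\GL(V)$ generates a
\emph{cocycle} $A(\omega,n)$, $n\in\Z$, by the rules $A(\omega,1)=A(\omega)$ and
$A(\omega,k+n)=A(T^n\omega,k)A(\omega,n)$. The cocycle is \emph{integrable} if
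$\log^+\|A^{\pm1}\|\in L^1(\hmu)$.

\begin{theorem}[Oseledec \cite{O}, see also \cite{R}]\label{T:O}
If $A$ is integrable, there are a finite set $\Sigma\subset\R$ and a measurable
decomposition $V=\bigoplus_{\chi\in\Sigma}E_\chi(\omega)$ into nonzero subspaces
such that, almost surely, $A(\omega)E_\chi(\omega)=E_\chi(T\omega)$ and
\[
\lim_{n\to\pm\infty}\frac1n\log\frac{\|A(\omega,n)v\|}{\|v\|}=\chi
\quad\text{uniformly in }v\in E_\chi(\omega)\setminus\{0\}.
\]
Moreover, for $J\subset\Sigma$, the angle between
$\bigoplus_{\chi\in J}E_\chi(T^n\omega)$ and $\bigoplus_{\chi\notin J}E_\chi(T^n\omega)$
is at least $e^{-o(|n|)}$.
\end{theorem}

Write $E_{\le\chi}:=\bigoplus_{\chi'\le\chi}E_{\chi'}$, and likewise for $<$, $\ge$, $>$.
The \emph{forward filtration} $F_+:=(E_{\le\chi})_\chi$ is determined by the growth
of vectors as $n\to+\infty$. The \emph{backward filtration}
$F_-:=(E_{\ge\chi})_\chi$ is determined by their growth as $n\to-\infty$.

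On a lamination $(X,\Lc)$, the role of orbits is played by leafwise Brownian
paths, and that of invariant measures by Garnett's harmonic measures \cite{Ga}.
Candel \cite{Ca} studied the exponents of cocycles of rank one in this setting.
In higher rank, Theorem \ref{T:O} applies to the shift on paths and gives a
decomposition attached to each path. The First Main Theorem of Nguy\^en's memoir
\cite[Theorem 3.7]{N} asserts much more. Denote by $W_x$ the Wiener measure at
$x$. For a harmonic measure and an integrable cocycle $\mathcal A$, the assertion
is the following.

\begin{itemize}
\item[$(*)$] \emph{Over a saturated Borel set of full measure there is a measurable
decomposition $V=\bigoplus_i\Hc_i(x)$, invariant under $\mathcal A$ along every
leafwise path, with leafwise constant, distinct exponents $\chi_i$. For
$W_x$-almost every $\omega$, the quantity
$t^{-1}\log(\|\mathcal A(\omega,t)v\|/\|v\|)$ tends to $\chi_i$ uniformly in
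$v\in\Hc_i(x)\setminus\{0\}$, and the angles between complementary sums of the
$\Hc_i(\omega(t))$ decay at most subexponentially.}
\end{itemize}

This assertion is false. Proposition \ref{P:counter} gives a smooth counterexample
on a closed surface, which persists if the exceptional set of paths is allowed to
depend on $v$. One is therefore led to three problems:

\smallskip
$\bullet$ to describe the dependence of the Oseledec decomposition on the path;

$\bullet$ to find all the measurable linear structures that a cocycle preserves
along paths;

$\bullet$ to characterize the cocycles for which $(*)$ holds.
\smallskip

We solve them for every cocycle. The answer is expressed through Zimmer's
\emph{algebraic hull}, the smallest algebraic group into which the cocycle can be
brought by a measurable change of frame. There are four hulls, according as the
frame may depend on the present point, on the future of the path, on its past, or
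on the whole path. Here is an abridged form of our results.

\begin{theorem}\label{T:intro}
Let $\mathcal A$ be an integrable cocycle on a Riemannian lamination with an
ergodic harmonic probability measure $\mu$. Let $G$ be its hull for frames
depending on the point, and $c(x)$ a corresponding frame. There is a
diagonalizable element $\Lambda$ of the Lie algebra of $G$, with eigenspaces
$V_\chi$, which has the following properties.
\begin{itemize}
\item[(i)] $E_\chi(\omega)=c(\omega(0))\phi(\omega)V_\chi$ for a measurable map
$\phi$ with values in $G$.
\item[(ii)] The hull along two-sided paths is the centralizer of $\Lambda$ in $G$.
In particular this centralizer is amenable. The hulls along forward and backward
paths are the stabilizers $P_+$ and $P_-$ in $G$ of the flags $(V_{\le\chi})$ and
$(V_{\ge\chi})$.
\item[(iii)] At every point of a saturated set of full measure, the law of the
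forward filtration lives on a copy of $G/P_+$ and charges no proper algebraic
subset of it.
\item[(iv)] Assertion $(*)$ holds if and only if $\Lambda$ is central in $G$.
\item[(v)] The extremal harmonic measures above $\mu$ on $X\times\P V$ are in
bijection with the compact orbits of $P_-$ in $\P V$.
\end{itemize}
\end{theorem}

Thus, up to finite-dimensional algebraic constructions, the Oseledec
decomposition is the \emph{only} invariant structure gained by passing from
points to paths. We prove (i), (ii), (v), and (iii) at almost every point, for
every ergodic stationary Markov chain on a standard Borel space.

Let us compare this with earlier work. For independent matrices, the regularity of
$\Lambda$ is due to Guivarc'h--Raugi \cite{GR} and Gol'dsheid--Margulis \cite{GM}.
Eskin and Matheus \cite{EM} consider a strongly irreducible cocycle with simple hull
over a measure preserving action of a semisimple group, and show that it is block
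conformal along the random walk. Bader and Furman \cite{BF1,BF2} prove regularity
for Zariski dense representations into semisimple groups, and for Zariski dense
cocycles of measure preserving actions, when the ideal past and future of the
driving process are independent in measure class. Their processes need not be
Markov, so their theorems are not contained in ours. Sarti and Savini \cite{SS}
construct boundary maps for Zariski dense representations of ergodic groupoids. In
Theorem \ref{T:intro} the group $G$ need not be reductive or connected, the measure
is only stationary, and the hulls along paths are identified exactly. We know of no
earlier statement of (ii) for general $G$, even for independent matrices.

The existence of a filtration which does not depend on the path goes back to
Furstenberg--Kifer \cite{FK} and Hennion \cite{He}. For laminations it appears in
\cite[Theorem 7.3]{N}. We do not claim it as new, but we compute it from the pair
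$(G,\Lambda)$. Stationary measures on projective spaces were classified for
independent matrices by Benoist--Quint \cite{BQ} when $G$ is reductive, and by
Aoun--Sert \cite{AS1,AS2} in general. Assertion (v) gives a single description,
valid for all $G$ and for all Markov chains.

Section \ref{S:background} fixes the setting. Section \ref{S:statements} contains
the counterexample, the full statements and the plan of the proof. The classical
tools are collected in Section \ref{S:prep}. The hulls are computed in Section
\ref{S:hulls}, and the laws of the filtrations are studied in Section \ref{S:laws}.
The proofs are completed in Section \ref{S:proofs}.

\section{Background}\label{S:background}

\subsection{Laminations, harmonic measures and cocycles}

Let $(X,\Lc)$ be a Riemannian lamination as in \cite[Chapter 2]{N}. The space $X$
is separable, metrizable and locally compact. The metric is $\mathscr C^2$ along the
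leaves and Borel in the transverse direction. We do not impose the hypotheses (H1)
and (H2) of \cite{N}; in particular the leaves need not have bounded geometry.

Let $D_t$ be the diffusion operators given by the minimal heat kernels of the
leaves, and $W_x$ the law of the Brownian motion, with generator $\Delta$, started
at $x$. This process is built by concatenating diffusions in plaques, so $W_x$ is
a Borel function of $x$. The heat kernel is positive on each leaf $L_x$ and on its
universal cover $\widetilde L_x$. A set is \emph{saturated} if it is a union of leaves.

A probability measure $\mu$ is called \emph{harmonic} here if $\mu D_1=\mu$. This is
the weakest of the three notions used in \cite{N}. It is \emph{ergodic} if saturated
Borel sets have measure $0$ or $1$. We fix an ergodic harmonic $\mu$; a general one
is handled through its ergodic components. For a Borel set $B\subset X$ put
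\begin{equation}\label{e:star}
B^*:=\{x\in X:\ D_1\one_B(x)=1\}.
\end{equation}
A point $x$ lies in $B^*$ exactly when $L_x$ is stochastically complete and $B$ has
full volume in $L_x$ (see \cite{Gr}). Hence $B^*$ is a saturated Borel set, and
$\mu(B^*)=1$ if $\mu(B)=1$. Restricting to $X^*$, we may assume that the Brownian
motion never explodes.

A \emph{cocycle} attaches to each compact leafwise path $\xi$ a matrix
$\mathcal A(\xi)\in\GL(V)$. It is a Borel function of $\xi$, it depends only on the
homotopy class of $\xi$ with fixed ends, and it is multiplicative under
concatenation. We write $\mathcal A(\omega,t)$ for its value on the piece of $\omega$
run from time $0$ to time $t$. Let $\G$ be $\N$ or $\R^+$. As in \cite{N}, we assume
the \emph{integrability condition}
\begin{equation}\label{e:int}
\iint K\,dW_x\,d\mu(x)<\infty,\qquad
K(\omega):=\sup_{t\in\G\cap[0,1]}\log^+\|\mathcal A(\omega,t)^{\pm1}\|.
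\end{equation}
A complex cocycle is regarded as a real cocycle of twice the rank. All the groups
below may then be taken inside $\GL(d,\C)$.

\subsection{Markov systems}

\begin{definition}
A \emph{Markov system} consists of standard Borel spaces $X$ (the states) and $S$
(the steps), Borel maps $s,r:S\to X$, a Borel family of probability measures $p_x$
carried by $s^{-1}(x)$, and a probability measure $\mu$ on $X$ such that
$\int r_*p_x\,d\mu(x)=\mu$.
\end{definition}

Let $\hO$ be the space of sequences $\omega=(\xi_n)_{n\in\Z}$ with
$r(\xi_n)=s(\xi_{n+1})$, and put $x_n:=s(\xi_n)$. Let $\hmu$ be the stationary
measure under which $x_n$ has law $\mu$ and, given the earlier steps, $\xi_n$ has law
$p_{x_n}$. The system is \emph{ergodic} if the shift $T$ is ergodic. Let $\Fc$ be the
full $\sigma$-algebra and
\[
\Fc_0:=\sigma(x_0),\qquad \Fc_+:=\sigma(\xi_n:n\ge0),\qquad \Fc_-:=\sigma(\xi_n:n<0).
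\]
Measurability is always understood modulo null sets. The Markov property says that
\begin{equation}\label{e:M}
\Fc_+\text{ and }\Fc_-\text{ are independent conditionally on }x_0.\tag{M}
\end{equation}
A \emph{cocycle} over the system is a Borel map $A:S\to\GL(V)$, and we put
$A(\omega):=A(\xi_0)$. If it is integrable, the filtration $F_\pm$ is
$\Fc_\pm$-measurable. Products of independent matrices correspond to the case where
$X$ is a point. Random walks on a group acting with a stationary measure give
further examples.

For a lamination, $S$ is the space of leafwise paths $[0,1]\to X$, the maps $s,r$ are
the endpoints, $p_x$ is the law of $\omega|_{[0,1]}$ under $W_x$, and $A=\mathcal A$.
This system is ergodic. Indeed, an invariant event $I$ belongs to $\Fc_+$. If
$h(x):=W_x(I)$, then $h(x_n)\to\one_I$ by martingale convergence, so $h(x_0)=\one_I$
by stationarity. Thus $h=\one_B$ and $D_1\one_B=\one_B$ almost everywhere, for some
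Borel set $B$. So $B$ agrees almost everywhere with the saturated set $B^*$.

\subsection{Algebraic hulls}

An \emph{algebraic group} means a subgroup $H$ of $\GL(V)$ defined by real polynomial
equations. Its identity component for the Zariski topology is denoted by $H^\circ$.
A \emph{tensor representation} $U$ is a subrepresentation of a finite direct sum of
tensor powers of $V$. We write $gu$ for the action of $g\in\GL(V)$. A map $\psi$ from
$\hO$ to a $\GL(V)$-space is \emph{equivariant} if
$\psi(T\omega)=A(\omega)\psi(\omega)$ almost surely.

\begin{definition}
Let $\mathscr E\subset\Fc$ be a $\sigma$-algebra. An \emph{$\mathscr E$-reduction} is
a pair $(H,c)$, with $H$ algebraic and $c:\hO\to\GL(V)$ $\mathscr E$-measurable, such
that $c(T\omega)^{-1}A(\omega)c(\omega)\in H$ almost surely. It is \emph{minimal} if
there is no $\mathscr E$-reduction $(H',ch)$ with $H'\subsetneq H$ and $h$ taking
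values in $H$. In that case $H$ is called the \emph{$\mathscr E$-hull}.
\end{definition}

By the descending chain condition, every reduction $(H,c)$ can be refined to a
minimal one $(H',ch)$. The hull is unique up to conjugacy (Lemma \ref{L:red}). We
regard an $\Fc_0$-measurable $c$ as a Borel function on $X$.

\section{Statement of the main results}\label{S:statements}

\subsection{A counterexample}

\begin{proposition}\label{P:counter}
Let $X$ be a closed hyperbolic surface of genus $3$, viewed as a lamination with one
leaf, and $\mu$ its normalized area. There is a $\mathscr C^\infty$ cocycle of rank $3$
with the following property. For no $x\in X$ is there a decomposition
$\R^3=\bigoplus\Hc_i$, invariant along the loops at $x$, together with numbers $\chi_i$
such that each nonzero $v\in\Hc_i$ has exponent $\chi_i$ for $W_x$-almost every path.
\end{proposition}

\begin{proof}
Write $X=\Gamma\backslash\mathbb H^2$ and let $\rho_0:\Gamma\to\SL(2,\R)$ lift the
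Fuchsian representation. It is irreducible. By the Euler characteristic formula,
$\dim H^1(\Gamma,\rho_0^*)\ge8$. So there is a non-split extension
\[
\rho=\begin{pmatrix}1&b\\0&\rho_0\end{pmatrix}:\ \Gamma\to\SL(3,\R).
\]
Its only invariant subspaces are $0$, $\R e_1$ and $\R^3$. The flat bundle of
$\rho_0$ has Euler number $\pm2$. Hence the flat bundle of $\rho$ is an oriented
bundle of rank $3$ with $w_2=0$, and is smoothly trivial. Let $\mathcal A$ be its
parallel transport, read in a smooth trivialization. This is a smooth cocycle on a
compact manifold, so it satisfies \eqref{e:int}.

An invariant decomposition has only one summand. The vector fixed by the monodromy
has exponent $0$, so all vectors would have exponent $0$ almost surely. Applying this
to a basis gives $\limsup t^{-1}\log\|\mathcal A(\omega,t)\|\le0$. On the other hand,
$\log\|\rho_0(\gamma)^{\pm1}\|=\frac12\mathrm{dist}(i,\gamma i)$. Passing to the quotient
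bundle, we get
\[
\log\|\mathcal A(\omega,t)\|\ge\tfrac12\,\mathrm{dist}(\tilde\omega(0),\tilde\omega(t))-C,
\]
where $\tilde\omega$ is a lift of $\omega$. The Brownian motion on $\mathbb H^2$ has
speed $1$, which gives a contradiction.
\end{proof}

The example satisfies the hypotheses of both main theorems of \cite{N}, and
contradicts the decomposition asserted in each of them.

\subsection{First Main Theorem and applications}

Let $G$ be an algebraic group. Let $\Lambda$ be an endomorphism of $V$, diagonalizable
over $\R$, with eigenspaces $V_\chi$, such that $e^{t\Lambda}\in G$ for all $t$. We use the
following notation:
\begin{itemize}
\item $Z$ is the centralizer of $\Lambda$ in $G$;
\item $P_+$ and $\Oc_+$ are the stabilizer in $G$ and the $G$-orbit of the flag
$(V_{\le\chi})_\chi$;
\item $P_-$ and $\Oc_-$ are the stabilizer in $G$ and the $G$-orbit of the flag
$(V_{\ge\chi})_\chi$;
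\item $N_\chi:=\bigcap_{g\in G}gV_{\le\chi}$ is the largest $G$-invariant subspace of
$V_{\le\chi}$.
\end{itemize}
We call an eigenvalue $\chi$ \emph{non-random} if $N_\chi\cap V_\chi\ne0$.

\begin{theorem}[First Main Theorem]\label{T:main1}
Let $A$ be an integrable cocycle over an ergodic Markov system, and let $(G,c)$ be a
minimal $\Fc_0$-reduction. There are an endomorphism $\Lambda$ as above and a
measurable map $\phi:\hO\to G$ such that the following hold, with
$\Phi(\omega):=c(x_0)\phi(\omega)$.
\begin{itemize}
\item[(i)] The spectrum of $\Lambda$ is $\Sigma$, and $E_\chi(\omega)=\Phi(\omega)V_\chi$
almost surely.
\item[(ii)] $(Z,\Phi)$ is a minimal $\Fc$-reduction. The group $Z$ is amenable, and
$G=ZG^\circ$.
\item[(iii)] The $\Fc_\pm$-hull is $P_\pm$. For every tensor representation $U$, the
measurable equivariant maps $\hO\to\Prob(\P U)$ are exactly the maps $\Phi m$ with $m$
a $Z$-invariant probability measure. Such a map is $\Fc_\pm$-measurable if and only if
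$m$ is $P_\pm$-invariant.
\item[(iv)] For $\mu$-almost every $x$, conditionally on $x_0=x$, the filtrations $F_+$
and $F_-$ are independent. The law of $F_\pm$ is carried by $c(x)\Oc_\pm$, and it
gives zero mass to every real algebraic set of flags that does not contain
$c(x)\Oc_\pm$.
\end{itemize}
\end{theorem}

On a lamination, the forward statements hold at every point of a saturated set, and
in continuous time.

\begin{theorem}\label{T:lam}
For a cocycle on a lamination satisfying \eqref{e:int}, the conclusions of Theorem
\ref{T:O} hold for times in $\G\cup(-\G)$. Moreover, after changing $c$ on a null
set, there is a saturated Borel set $Y$ of full measure with the following properties.
\begin{itemize}
\item[(i)] $c(r(\xi))^{-1}\mathcal A(\xi)c(s(\xi))\in G$ for every leafwise path $\xi$ in
$Y$. In particular, the subspaces $N_\chi(x):=c(x)N_\chi$ are holonomy invariant.
\item[(ii)] For every $x\in Y$, $W_x$-almost every $\omega$ has a forward filtration
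$F_+(\omega)\in c(x)\Oc_+$, in the sense that
\[
\lim_{t\to\infty,\ t\in\G}\frac1t\log\|\mathcal A(\omega,t)v\|=\chi
\quad\text{for all }v\in E_{\le\chi}(\omega)\setminus E_{<\chi}(\omega).
\]
Its law gives zero mass to every real algebraic set that does not contain $c(x)\Oc_+$.
\item[(iii)] For every $x\in Y$ and every $v\neq0$, the above limit equals
$\min\{\chi:\ v\in N_\chi(x)\}$ for $W_x$-almost every $\omega$.
\end{itemize}
\end{theorem}

We can now give the exact range of validity of $(*)$.

\begin{corollary}\label{C:star}
Assertion $(*)$ holds if and only if $\Lambda$ commutes with $G$, and in that case $G$ is
amenable. If $\hmu$ is invariant under time reversal, for instance if $X$ is a closed
manifold forming a single leaf, then $(*)$ holds if and only if all the Lyapunov
exponents vanish.
\end{corollary}

The next corollary concerns an arbitrary ergodic Markov system.

\begin{corollary}\label{C:reg}
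The image of $\Lambda$ in any semisimple quotient of the Lie algebra of $G$ lies in an
open Weyl chamber. In particular, there are $d$ distinct Lyapunov exponents if
$G\supset\SL(d,\R)$ or $G=\mathrm{Sp}(d,\R)$, and at least two if $G$ is not amenable.
\end{corollary}

\subsection{Second Main Theorem}

Let $U$ be a tensor representation. A \emph{harmonic lift} of $\mu$ is a probability
measure on $X\times\P U$ which projects to $\mu$ and is stationary for the chain
$(x,u)\mapsto(r(\xi),A(\xi)u)$, where $\xi$ has law $p_x$. For a lamination and $U=V$,
these are the $\mathcal A$-weakly harmonic probability measures of \cite[\S9.2]{N}.
Other choices of $U$ cover Grassmann and flag bundles. Put
\[
\varphi(x,[v]):=\int\log\frac{\|A(\xi)v\|}{\|v\|}\,dp_x(\xi),\qquad v\in V\setminus\{0\}.
\]

\begin{theorem}[Second Main Theorem]\label{T:main2}
Keep the hypotheses and the notation of Theorem \ref{T:main1}.
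\begin{itemize}
\item[(i)] The map $m\mapsto\nu^m:=\int\delta_{x_0}\otimes\Phi(\omega)m\,d\hmu(\omega)$ is
an affine bijection from the $P_-$-invariant probability measures on $\P U$ onto the
harmonic lifts of $\mu$.
\item[(ii)] Each compact $P_-$-orbit in $\P U$ carries a unique invariant probability
measure $m$. The corresponding $\nu^m$ are exactly the extremal harmonic lifts.
\item[(iii)] For $U=V$, each compact $P_-$-orbit lies in some $\P V_\chi$, and then
$\int\varphi\,d\nu^m=\chi$. The numbers so obtained are exactly the non-random exponents.
\end{itemize}
\end{theorem}

\begin{remark}
In the example of Proposition \ref{P:counter} we have $\Sigma=\{\frac12,0,-\frac12\}$. The
list of invariant subspaces shows that the non-random exponents are $\frac12$ and $0$.
Step 1 of \cite[\S9.3.1]{N} claims that the smallest exponent is always non-random, and
this is where the argument for $(*)$ fails. For the same reason, Theorem \ref{T:main2}
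(iii) must replace the description of the whole spectrum given in \cite[\S9.3.3]{N}.
\end{remark}

\subsection{Plan of the proof}

The $\Fc$-hull $H$ is contained in $Z$, and it is the stabilizer of a line $\ell$ in an
eigenspace $U_\chi$ of $\Lambda$ in some tensor representation. The invariance principle
shows that $\Phi(\ell\oplus U_{<\chi})$ depends only on the future, and that
$\Phi(\ell\oplus U_{>\chi})$ depends only on the past. These two subspaces always meet.
As the past and the future are conditionally independent, and $G$ is minimal, they still
meet after one of them is moved by an arbitrary element of $G$. For an element of $Z$,
this is possible only if it fixes $\ell$. Hence $H=Z$.

The description of hulls by lines in tensor representations is standard, see
\cite{Z,EFW}. Playing the past against the future is the scheme of \cite{L,AV}, and
combining their independence with Zariski density is an idea of Bader and Furman
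\cite{BF1,BF2}. The maximal mass argument of Section \ref{S:laws} and the martingale of
Section \ref{S:proofs} are adapted from Furstenberg \cite{F}. Our own contribution to the
method is the incidence argument of Section \ref{S:hulls}. It uses no contraction
property and no structure theory of $G$.

\section{Preparatory results}\label{S:prep}

\subsection{Classical tools}

We use four known results. In the first two, $H$ is an algebraic group.

\begin{itemize}
\item[(A)] (Chevalley, see \cite[\S3.1]{Z}.) $H$ is the stabilizer in $\GL(V)$ of a line
$\ell_H$ in a tensor representation.

\item[(B)] (\cite[\S3.2]{Z}, \cite{BDL}.) For a tensor representation $U$, the orbits of
$H$ in $\P U$ and in $\Prob(\P U)$ are locally closed, and the stabilizers are algebraic.
If $m\in\Prob(\P U)$ is $H$-invariant, every $H$-orbit in the support of $m$ is compact.

\item[(C)] (Zimmer \cite[\S9.2]{Z}.) The algebraic hull of a cocycle over an ergodic
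$\Z$-action is amenable. In our terms, the $\Fc$-hull is amenable.

\item[(D)] (Ledrappier's invariance principle \cite[Theorem 1]{L}, see also \cite{AV}.) Let
$\theta$ be an invertible ergodic transformation of a standard probability space. Let
$\mathscr E$ be a $\sigma$-algebra such that $\theta^{-1}\mathscr E\subset\mathscr E$ and the
$\theta^n\mathscr E$ generate the full $\sigma$-algebra. Let $B$ be an
$\mathscr E$-measurable integrable cocycle in $\GL(k,\R)$ with a single Lyapunov
exponent. Then every measurable family of probability measures $m_\omega$ on $\P\R^k$
with $B(\omega)m_\omega=m_{\theta\omega}$ is $\mathscr E$-measurable.
\end{itemize}

A nonzero subspace $R\subset U$ is encoded by its Pl\"ucker line $\bigwedge^{\dim R}R$, a
line by a Dirac mass, and a finite set of lines by the uniform measure on it. So the next
lemma also applies to subspaces, and to finite sets of subspaces of equal dimension. It is
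a form of Zimmer's cocycle reduction lemma.

\begin{lemma}\label{L:red}
Let $(H,c)$ be a minimal $\mathscr E$-reduction. Every $\mathscr E$-measurable equivariant
map $\psi:\hO\to\Prob(\P U)$ has the form $c(\omega)m$, where $m$ is constant and
$H$-invariant. The $\mathscr E$-hull is unique up to conjugacy.
\end{lemma}

\begin{proof}
The $H$-orbit of $c(\omega)^{-1}\psi(\omega)$ is a $T$-invariant function. By (B) the space
of orbits is countably separated, so this orbit is almost surely a fixed orbit $Hm$. Using
a Borel section, write $\psi=chm$ with $h$ an $\mathscr E$-measurable map into $H$. If $H_m$
is the stabilizer of $m$ in $H$, then $(H_m,ch)$ is an $\mathscr E$-reduction. Minimality
gives $H_m=H$.

If $(H',c')$ is another $\mathscr E$-reduction, apply this to $\psi=c'\ell_{H'}$. We find
that $H$ fixes a translate of $\ell_{H'}$, so $H$ is conjugate to a subgroup of $H'$.
Uniqueness follows.
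\end{proof}

\subsection{The Lyapunov element}\label{ss:Lambda}

From now on we work under the hypotheses of Theorem \ref{T:main1}. Refine $(G,c)$ to a
minimal $\Fc$-reduction $(H,\Phi)$. Thus $H\subset G$, and $\Phi=c\phi$ with $\phi$ taking
values in $G$. By Lemma \ref{L:red},
\[
E_\chi(\omega)=\Phi(\omega)V_\chi
\]
for constant $H$-invariant subspaces $V_\chi$. Define $\Lambda$ to be multiplication by
$\chi$ on $V_\chi$. It commutes with $H$. In a tensor representation $U$, let $U_\chi$ be the
subspace on which $e^{t\Lambda}$ acts by $e^{t\chi}$.

\begin{lemma}\label{L:Lambda}
The Oseledec spaces of the cocycle induced on $U$ are the $\Phi(\omega)U_\chi$. Every
$H$-invariant line of $U$ lies in some $U_\chi$. Moreover, $e^{t\Lambda}\in H$ for all $t$.
\end{lemma}

\begin{proof}
The induced cocycle is integrable. Its Oseledec space of exponent $\chi$ consists of the
vectors $u$ such that $\limsup_{n\to+\infty}n^{-1}\log\|A(\omega,\pm n)u\|\le\pm\chi$ for both
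signs. Growth rates add under tensor products, so this space contains
$\Phi(\omega)U_\chi$. The $U_\chi$ span $U$, so equality holds.

If $\ell$ is $H$-invariant, the line $\Phi\ell$ is equivariant. Apply Birkhoff's theorem,
for $T$ and for $T^{-1}$, to the integrable function $\log\|A(\omega)|_{\Phi(\omega)\ell}\|$.
It shows that $\Phi(\omega)\ell$ lies in the Oseledec space whose exponent is the mean of
this function. In particular $e^{t\Lambda}$ fixes $\ell_H$, and hence belongs to $H$.
\end{proof}

So $Z$ and $P_\pm$ are defined, $H\subset Z\subset P_\pm$, and Theorem \ref{T:main1} (i) holds.
The group $Z$ preserves each $U_\chi$. The group $P_+$ preserves each $U_{\le\chi}$, and $P_-$
preserves each $U_{\ge\chi}$. By Lemma \ref{L:Lambda}, the subspaces $\Phi U_{\le\chi}$ and
$\Phi U_{<\chi}$ are $\Fc_+$-measurable, while $\Phi U_{\ge\chi}$ and $\Phi U_{>\chi}$ are
$\Fc_-$-measurable.

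\begin{lemma}\label{L:IP}
Let $\ell\subset U_\chi$ be an $H$-invariant line. Then $\Phi(\ell\oplus U_{<\chi})$ is
$\Fc_+$-measurable and $\Phi(\ell\oplus U_{>\chi})$ is $\Fc_-$-measurable.
\end{lemma}

\begin{proof}
Choose an $\Fc_+$-measurable orthonormal frame of the orthogonal complement of
$\Phi U_{<\chi}$ in $\Phi U_{\le\chi}$. In this frame, the cocycle induced on the quotient
$\Phi U_{\le\chi}/\Phi U_{<\chi}$ is an $\Fc_+$-measurable cocycle $B$. The norms of $B^{\pm1}$
are bounded by those of $A^{\pm1}$ on $U$, so $B$ is integrable. The projection from
$\Phi U_\chi$ onto the quotient is an equivariant isomorphism. By the angle estimate of
Theorem \ref{T:O}, it distorts norms subexponentially along orbits. So $\chi$ is the only
exponent of $B$.

Apply (D), with $\theta=T$ and $\mathscr E=\Fc_+$, to the Dirac mass at the image of
$\Phi\ell$ in the quotient. This image is therefore $\Fc_+$-measurable, and so is its
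preimage $\Phi(\ell\oplus U_{<\chi})$. For the second assertion use $\theta=T^{-1}$,
$\mathscr E=\Fc_-$, the cocycle $A(\xi_{-1})^{-1}$ and the quotient
$\Phi U_{\ge\chi}/\Phi U_{>\chi}$.
\end{proof}

\section{Algebraic hulls along paths}\label{S:hulls}

\subsection{An incidence principle}

Fix a sign $\pm$. Let $\ell\subset U$ be an $H$-invariant line such that $\Phi\ell$ is
$\Fc_\pm$-measurable. Then $\psi:=\phi\ell=c(x_0)^{-1}\Phi\ell$ is $\Fc_\pm$-measurable too.
Let $\eta_x\in\Prob(\P U)$ be its law conditionally on $x_0=x$. Put
\[
y:=x_{\pm1},\qquad a:=c(x_0)^{-1}A(\omega,\pm1)^{-1}c(y)\in G.
\]
Equivariance reads $\psi(\omega)=a\,\psi(T^{\pm1}\omega)$. By \eqref{e:M} at time $\pm1$, the
law of $\psi(T^{\pm1}\omega)$ given $(x_0,a,y)$ is $\eta_y$. Hence
\begin{equation}\label{e:mean}
\eta_{x_0}=\E[\,a\eta_y\mid x_0\,].
\end{equation}

\begin{lemma}\label{L:span}
For $\mu$-almost every $x$, the smallest subspace $Q(x)\subset U$ such that
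$\eta_x(\P Q(x))=1$ is $\Span(G\ell)$.
\end{lemma}

\begin{proof}
The space $Q(x)$ is the range of the $\eta_x$-average of the orthogonal projections onto
lines, so it is a measurable function of $x$. By \eqref{e:mean}, $aQ(y)\subset Q(x_0)$ almost
surely. The dimensions of $Q(y)$ and $Q(x_0)$ have the same law, so equality holds. Thus
$c(x_0)Q(x_0)$ is equivariant and $\Fc_0$-measurable. By Lemma \ref{L:red} for $(G,c)$, the
space $Q(x)$ is constant and $G$-invariant. It contains a line of $G\ell$ and is contained in
$\Span(G\ell)$, so it equals $\Span(G\ell)$.
\end{proof}

\begin{proposition}\label{P:inc}
Let $R_+,R_-\subset U$ be $H$-invariant subspaces such that $\Phi R_+$ is $\Fc_+$-measurable
and $\Phi R_-$ is $\Fc_-$-measurable. If $R_+\cap R_-\ne0$, then $gR_+\cap g'R_-\neq0$ for all
$g,g'\in G$.
\end{proposition}

\begin{proof}
Let $\ell_\pm$ be the Pl\"ucker lines of $R_\pm$, and $\eta^\pm_x$ the conditional laws of
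$\phi\ell_\pm$. Two subspaces meet nontrivially exactly when the wedge product of their
Pl\"ucker lines vanishes. So $\phi(\omega)\ell_+\wedge\phi(\omega)\ell_-=0$ for all $\omega$. By
\eqref{e:M}, the conditional law of the pair $(\phi\ell_+,\phi\ell_-)$ is
$\eta^+_x\otimes\eta^-_x$. Thus, for almost every $x$, we have $u_+\wedge u_-=0$ for
$\eta_x^+\otimes\eta_x^-$-almost every $(u_+,u_-)$. The wedge product is bilinear. Fubini's
theorem and Lemma \ref{L:span}, applied to each variable in turn, give
\[
\Span(G\ell_+)\wedge\Span(G\ell_-)=0 .
\]
In particular $g\ell_+\wedge g'\ell_-=0$.
\end{proof}

\subsection{The two-sided hull}

\begin{proposition}\label{P:HZ}
We have $H=Z$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:Lambda}, the line $\ell:=\ell_H$ lies in some $U_\chi$. By Lemma \ref{L:IP},
Proposition \ref{P:inc} applies to
\[
R_+:=\ell\oplus U_{<\chi},\qquad R_-:=\ell\oplus U_{>\chi}.
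\]
Let $z\in Z$. As $z$ preserves all the eigenspaces, $zR_+=z\ell\oplus U_{<\chi}$ with
$z\ell\subset U_\chi$. Therefore $0\ne zR_+\cap R_-=z\ell\cap\ell$. So $z$ fixes $\ell_H$, that is,
$z\in H$.
\end{proof}

\subsection{The forward and backward hulls}

The coset $\phi(\omega)P_\pm$ is determined by the flag $c(x_0)^{-1}F_\pm(\omega)$. So there is
an $\Fc_\pm$-measurable map $\Phi_\pm$ with $\Phi_\pm(\omega)\in\Phi(\omega)P_\pm$. Since
$Z\subset P_\pm$, the pair $(P_\pm,\Phi_\pm)$ is an $\Fc_\pm$-reduction.

\begin{proposition}\label{P:P}
The $\Fc_\pm$-reduction $(P_\pm,\Phi_\pm)$ is minimal.
\end{proposition}

\begin{proof}
We treat the sign $+$. The other sign is obtained by reversing the inequalities.

\smallskip\noindent{\bf Step 1:} {\it A $Z$-invariant line $\ell$ such that $\Phi\ell$ is
$\Fc_+$-measurable is $P_+$-invariant.}

Let $\ell\subset U_\chi$. Apply Proposition \ref{P:inc} to $R_+:=\ell$ and
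$R_-:=\ell\oplus U_{>\chi}$. For $p\in P_+$ it gives $p\ell\subset R_-$. We also have
$p\ell\subset U_{\le\chi}$, and $R_-\cap U_{\le\chi}=\ell$. Hence $p\ell=\ell$.

\smallskip\noindent{\bf Step 2:} {\it End of the proof.}

Let $(H',\Phi_+h)$ be an $\Fc_+$-reduction, with $H'\subset P_+$ and $h$ taking values in $P_+$.
The line $\Phi_+h\ell_{H'}$ is equivariant. By Lemma \ref{L:red} for $(Z,\Phi)$, it equals
$\Phi\ell$ for a $Z$-invariant line $\ell$. By Step 1, $P_+$ fixes $\ell$. As $\ell$ belongs to
the $P_+$-orbit of $\ell_{H'}$, we get $\ell=\ell_{H'}$. Hence $P_+\subset H'$.
\end{proof}

\begin{proposition}\label{P:comp}
The groups $Z$, $P_+$ and $P_-$ are amenable, and $G=ZG^\circ$.
\end{proposition}

\begin{proof}
The group $Z$ is amenable by (C) and Proposition \ref{P:HZ}. For $p\in P_\pm$, the matrix
$e^{\pm t\Lambda}pe^{\mp t\Lambda}$ lies in $G$. As $t\to+\infty$ it converges to the block
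diagonal part of $p$, which therefore lies in $Z$. This defines a homomorphism
$P_\pm\to Z$ with unipotent kernel, so $P_\pm$ is amenable. It also joins $p$ to $Z$ by a path in
$G$, so $P_\pm\subset ZG^\circ$.

The group $ZG^\circ$ is a finite union of cosets of $G^\circ$, hence is algebraic. Let $\ell$ be
its Chevalley line. Since $\ell$ is fixed by $P_+$ and by $P_-$, the line
$\Phi\ell=\Phi_+\ell=\Phi_-\ell$ is measurable for both $\Fc_+$ and $\Fc_-$. Proposition
\ref{P:inc} with $R_+=R_-=\ell$ shows that $G$ fixes $\ell$. So $G=ZG^\circ$.
\end{proof}

\section{Laws of the Lyapunov filtrations}\label{S:laws}

We now strengthen Lemma \ref{L:span}, keeping its notation. For a subspace $R$ we write
$\eta_x(R)$ for $\eta_x(\P R)$.

\begin{proposition}\label{P:proper}
For $\mu$-almost every $x$, every subspace $R\subset U$ with $\eta_x(R)>0$ contains
$\Span(G\ell)$.
\end{proposition}

\begin{proof}
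Let $k$ be the least integer such that the function
\[
b(x):=\sup_{\dim R=k}\eta_x(R)
\]
is positive on a set of positive measure. For almost every $x$, two distinct subspaces of
dimension $k$ meet in an $\eta_x$-null set. So, where $b(x)>0$, the supremum is attained on a
finite nonempty set $\Rc(x)$. The function $(x,R)\mapsto\eta_x(R)$ is Borel. By the measurable
projection theorem and the Lusin--Novikov theorem, $b$ and $\Rc$ are measurable.

\smallskip\noindent{\bf Step 1:} {\it The set $\Rc(x)$ is constant and $G$-invariant.}

By \eqref{e:mean}, $b(x_0)\le\E[b(y)\mid x_0]$. The variables $b(x_0)$ and $b(y)$ have the same law,
so equality holds. Consequently
\[
\E\big[(b(y)-b(x_0))^2\big]=\E[b(y)^2]-\E[b(x_0)^2]=0 .
\]
By ergodicity, $b$ is a positive constant. For $R\in\Rc(x_0)$, formula \eqref{e:mean} gives
$b=\E[\eta_y(a^{-1}R)\mid x_0]$, and the integrand is at most $b$. Hence
$a^{-1}\Rc(x_0)\subset\Rc(y)$ almost surely. The cardinalities of $\Rc(x_0)$ and $\Rc(y)$ have the
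same law, so this inclusion is an equality. Thus $c(x_0)\Rc(x_0)$ is equivariant, and Lemma
\ref{L:red} for $(G,c)$ proves the claim.

\smallskip\noindent{\bf Step 2:} {\it End of the proof.}

Let $R_0\in\Rc$. Its stabilizer in $G$ is algebraic and of finite index, so it contains $G^\circ$.
Having positive mass, $R_0$ contains $g\ell$ for some $g\in G$. Since $G^\circ$ is normal, $Z=H$
fixes $\ell$, and $G=G^\circ Z$, we have
\[
G^\circ g\ell=gG^\circ Z\ell=G\ell .
\]
So $R_0\supset\Span(G\ell)$, and $k\ge\dim\Span(G\ell)$. Now if $\eta_x(R)>0$, then
$R\cap\Span(G\ell)$ has positive mass, hence has dimension at least $k$. It is therefore equal to
$\Span(G\ell)$.
\end{proof}

\section{Proof of the main results}\label{S:proofs}

\subsection{First Main Theorem}

\begin{proof}[End of the proof of Theorem \ref{T:main1}]
Assertion (i) was obtained in \S\ref{ss:Lambda}. Assertion (ii) follows from Propositions
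\ref{P:HZ} and \ref{P:comp}.

For (iii), the hulls are given by Proposition \ref{P:P}. By Lemma \ref{L:red} for $(Z,\Phi)$, the
equivariant maps are the $\Phi m$ with $m$ invariant under $Z$. By the same lemma for
$(P_\pm,\Phi_\pm)$, the $\Fc_\pm$-measurable ones are the $\Phi_\pm m$ with $m$ invariant under
$P_\pm$. For such $m$ we have $\Phi_\pm m=\Phi m$. This proves (iii).

For (iv), independence is \eqref{e:M}, and $F_\pm\in c(x_0)\Oc_\pm$ by (i). Embed the flag manifold
in a projective space by the tensor product of the Pl\"ucker lines. Let $\ell$ be the image of the
flag which defines $P_\pm$. An algebraic set that does not contain $\Oc_\pm$ lies in the zero set of
a homogeneous form, of some degree $j$, that does not vanish identically on $G\ell$. This form
defines a hyperplane of the $j$-th tensor power which does not contain $G\ell^{\otimes j}$. It
remains to apply Proposition \ref{P:proper} to the countably many lines $\ell^{\otimes j}$.
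\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lam}]
By \eqref{e:int} and Birkhoff's theorem, $K(T^n\omega)=o(|n|)$ almost surely. For $t\in[n,n+1]$ an
admissible time, passing from $n$ to $t$ changes the logarithms of norms, and of sines of angles, by
$O(K(T^n\omega))$. This gives the assertion on times in $\G\cup(-\G)$.

\smallskip\noindent{\bf Step 1:} {\it Proof of assertion {\rm(i)}.}

Put $\sigma(x):=c(x)G\in\GL(V)/G$. Let $X_1$ be the Borel set of those $x$ for which
$\xi\mapsto\mathcal A(\xi)^{-1}\sigma(r(\xi))$ is $p_x$-almost surely constant, and call this constant
$\sigma'(x)$. As $(G,c)$ is a reduction, $\mu(X_1)=1$ and $\sigma'=\sigma$ almost everywhere.

By homotopy invariance, the above map is a function $f_x$ of the endpoint of the lift of $\xi$ to
$\widetilde L_x$. Under $p_x$, the law of this endpoint is equivalent to the volume. If a path
$\gamma$ joins $x$ to $x'$ and we use it to identify the universal covers, then
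$f_{x'}=\mathcal A(\gamma)f_x$. Hence $X_1$ is saturated, and
$\sigma'(x')=\mathcal A(\gamma)\sigma'(x)$ for every path $\gamma$ in $X_1$. Using a Borel section,
change $c$ on a null set so that $c(x)G=\sigma'(x)$ on $X_1$. Then (i) holds on $X_1$.

\smallskip\noindent{\bf Step 2:} {\it Proof of assertions {\rm(ii)} and {\rm(iii)}.}

By Theorem \ref{T:main1} (iv), assertion (ii) holds on a Borel set $B\subset X_1$ of full measure. Let
$Y:=X_1\cap B^*$, with $B^*$ given by \eqref{e:star}. For $x\in Y$ we have $\omega(1)\in B$ for
$W_x$-almost every $\omega$. Moreover,
\[
F_+(\omega)=\mathcal A(\omega,1)^{-1}F_+(T\omega),\qquad
\mathcal A(\omega,1)^{-1}c(\omega(1))\Oc_+=c(x)\Oc_+ .
\]
Conditioning on $\omega|_{[0,1]}$ and using the Markov property, we obtain (ii) at $x$.

The flags whose member of index $\chi$ contains a given vector $v$ form an algebraic set. This set
contains $c(x)\Oc_+$ exactly when $v\in c(x)N_\chi$. Therefore
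\begin{equation}\label{e:01}
W_x\{v\in E_{\le\chi}(\omega)\}=\one_{c(x)N_\chi}(v),
\end{equation}
which gives (iii).
\end{proof}

By Theorem \ref{T:main1} (iv), formula \eqref{e:01} also holds in any ergodic Markov system, for almost
every $x$ and all $v$, with $W_x$ the law of the future.

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C:star}]
Assume $(*)$. By ergodicity, the $\chi_i$ and the dimensions of the $\Hc_i$ are almost everywhere
constant. By Lemma \ref{L:red}, $\Hc_i(x)=c(x)R_i$ with $R_i$ invariant under $G$. So $R_i$ is stable
under $\Lambda$, and $\Phi(\omega)R_i=\Hc_i(x_0)$. If $v\in R_i\cap V_\chi$ is nonzero, then
$\Phi(\omega)v$ has exponent $\chi$ along $\omega$, so $\chi=\chi_i$. Hence $\Lambda$ is scalar on each
$R_i$, and it commutes with $G$.

Conversely, let $\Lambda$ commute with $G$. Then $G=Z$ is amenable, and $E_\chi(\omega)=c(x_0)V_\chi$.
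The spaces $c(x)V_\chi$ are holonomy invariant on $Y$ by Theorem \ref{T:lam} (i). The limits required in
$(*)$ hold $W_x$-almost surely for $x$ in a Borel set $B$ of full measure. If they hold for $T\omega$,
they hold for $\omega$. By the Markov property they hold $W_x$-almost surely for every
$x\in Y\cap B^*$. This proves $(*)$.

Suppose moreover that $\hmu$ is invariant under $\omega\mapsto\check\omega$, where
$\check\omega(t):=\omega(-t)$. Let $v\in c(x_0)V_\chi$ be nonzero. We have
$\mathcal A(\check\omega,n)v=\mathcal A(\omega,-n)v$. As $n\to+\infty$, the left side grows at rate $\chi$
and the right side at rate $-\chi$. Hence $\Lambda=0$. Conversely, $\Lambda=0$ commutes with $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:reg}]
Let $\bar\Lambda$ be the image of $\Lambda$ in a semisimple quotient $\mathfrak s$. As
$\mathrm{ad}\,\Lambda$ is diagonalizable over $\R$, the element $\bar\Lambda$ lies in a maximal split
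abelian subspace of $\mathfrak s$, and the Lie algebra of $Z$ maps onto the centralizer of
$\bar\Lambda$. If a restricted root vanished on $\bar\Lambda$, this centralizer would contain a copy of
$\mathfrak{sl}(2,\R)$. That is impossible, since $Z$ is amenable. The statements on $\SL(d,\R)$ and
$\mathrm{Sp}(d,\R)$ follow from the lists of their roots. If there is only one exponent, then $\Lambda$
is scalar and $G=Z$ is amenable.
\end{proof}

\subsection{Second Main Theorem}

\begin{proof}[Proof of Theorem \ref{T:main2}]
A measure $\nu=\int\delta_x\otimes\nu_x\,d\mu(x)$ is a harmonic lift exactly when
\begin{equation}\label{e:stat}
\nu_{x_0}=\E[A(\xi_{-1})\nu_{x_{-1}}\mid x_0].
\end{equation}

\noindent{\bf Step 1:} {\it Proof of assertion {\rm(i)}.}

Let $\mathscr E_n:=\sigma(x_0,\xi_{-1},\dots,\xi_{-n})$. These $\sigma$-algebras increase to $\Fc_-$. Given a
harmonic lift $\nu$, put
\[
M_n:=A(\xi_{-1})\cdots A(\xi_{-n})\,\nu_{x_{-n}}.
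\]
By \eqref{e:stat} and \eqref{e:M}, this is a martingale with values in $\Prob(\P U)$. It converges
almost surely to an $\Fc_-$-measurable map $M$ with $\E[M\mid x_0]=\nu_{x_0}$. The identity
$M_{n+1}(T\omega)=A(\omega)M_n(\omega)$ shows that $M$ is equivariant. By Theorem \ref{T:main1} (iii),
$M=\Phi m$ with $m$ invariant under $P_-$. So $\nu=\nu^m$.

Conversely, let $m$ be $P_-$-invariant. Then $M:=\Phi m$ is equivariant and $\Fc_-$-measurable. Put
$\nu_{x_0}:=\E[M\mid x_0]$. Equivariance and \eqref{e:M} give $\E[M\mid\mathscr E_n]=M_n$. The case $n=1$
yields \eqref{e:stat}, so $\nu^m$ is a harmonic lift. Letting $n\to\infty$ shows that $\nu^m$ determines
$M$, and hence $m$.

\smallskip\noindent{\bf Step 2:} {\it Proof of assertion {\rm(ii)}.}

By (i), it suffices to find the extremal $P_-$-invariant measures. Such a measure gives mass $0$ or $1$
to each invariant Borel set. By (B) it is carried by one orbit, and this orbit is compact. Conversely, a
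compact orbit carries an invariant probability measure because $P_-$ is amenable. A homogeneous space has
at most one such measure, so this one is extremal.

\smallskip\noindent{\bf Step 3:} {\it Proof of assertion {\rm(iii)}.}

Let $O\subset\P V$ be a compact orbit and $m$ its invariant measure. The flow $e^{t\Lambda}$ preserves $m$,
and its recurrent points form the closed set $\bigcup_\chi\P V_\chi$. By Poincar\'e recurrence, $O$ lies in
this set. If $u\in O\cap\P V_\chi$ and $p\in P_-$, then $pu$ lies in $V_{\ge\chi}$ and not in $V_{>\chi}$.
Hence $O\subset\P V_\chi$.

The measure $\int\delta_\omega\otimes\Phi(\omega)m\,d\hmu(\omega)$ is invariant under
$(\omega,u)\mapsto(T\omega,A(\omega)u)$ and is carried by the spaces $\P E_\chi(\omega)$. By Birkhoff's
theorem, the function $\log(\|A(\omega)v\|/\|v\|)$ has mean $\chi$ for this measure. Since $\Phi m$ is
$\Fc_-$-measurable, \eqref{e:M} shows that this mean equals $\int\varphi\,d\nu^m$.

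Again by \eqref{e:M}, for $\nu^m$-almost every $(x,[v])$ we have $v\in E_{\le\chi}(\omega)$ for $W_x$-almost
every future. By \eqref{e:01}, $v\in c(x)N_\chi$. As $N_\chi$ is $G$-invariant, $m$ is carried by
$\P(N_\chi\cap V_\chi)$. So $\chi$ is non-random.

Conversely, let $\chi$ be non-random. The nonzero space $N_\chi\cap V_\chi=N_\chi\cap V_{\ge\chi}$ is
$P_-$-invariant. By amenability, its projectivization carries a $P_-$-invariant probability measure. By (B)
it contains a compact orbit. This completes the proof.
\end{proof}

\end{document}
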